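\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}[section]

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\T{{\mathbb T}}
\def\cH{{\mathcal H}}
\def\fp{{\mathfrak p}}
\def\Qbar{\overline{\Q}}
\def\Zbar{\overline{\Z}}
\def\Gal{{\rm Gal}}
\def\Frob{{\rm Frob}}
\def\Tor{{\rm Tor}}
\def\ord{{\rm ord}}

\title{A Hecke operator with simple spectrum in every weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each level $N$ we exhibit one Hecke operator, the same in all weights, whose eigenvalue determines every newform on $\Gamma_0(N)$ and generates its coefficient field. We prove a corresponding theorem for the cuspidal cohomology of an arbitrary reductive group.
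\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a positive integer and $k\ge 2$ an even integer. The space $S_k^{\rm new}(\Gamma_0(N))$ has a basis of newforms $f=\sum_{n\ge 1}a_n(f)q^n$, with $a_1(f)=1$, which satisfy
\begin{itemize}
\item[(i)] $T_nf=a_n(f)f$ for all $n\ge 1$;
\item[(ii)] the $a_n(f)$ are algebraic integers generating a number field $\Q(f)$, and the Galois conjugates of $f$ are newforms of the same weight and level;
\item[(iii)] $|a_\ell(f)|\le 2\ell^{(k-1)/2}$ for all primes $\ell\nmid N$ (Deligne \cite{De}).
\end{itemize}
For $n$ prime to $N$, the operator $n^{-k/2}T_n$ is induced by an element of the rational Hecke algebra of $PGL_2$ that does not depend on $k$. We therefore regard a fixed rational combination of the $n^{-k/2}T_n$ as one operator acting in all weights.

In any one weight there is a Hecke operator with distinct eigenvalues on the newforms, because its coefficients only have to avoid finitely many hyperplanes (cf.\ \cite[\S2]{CG}). When the weight varies there are infinitely many hyperplanes, and they might cover all rational points. Computations suggest that this does not happen.

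\begin{conj}[Ghitza and Withers, see {\cite[Conjecture 5.2(a)]{CG}}]\label{conj}
Let $N$ be squarefree. For all large even $k$ and all $n\ge2$ prime to $N$, the operator $T_n$ has no repeated eigenvalue on $S_k^{\rm new}(\Gamma_0(N))$.
\end{conj}

For $N=1$ this would follow from Maeda's conjecture \cite{HM}, and in general it implies the stability conjecture of Chow and Ghitza \cite{CG}. Behind it lies an existence question. Given $N$, is there \emph{any} Hecke operator with rational coefficients whose spectrum is simple in all large weights? To our knowledge this has been open. We answer it for every level, with an explicit operator and no exceptional weights.

\begin{theorem}\label{thm:1}
For every $N$ there is a constant $X_0$ such that, for each $X\ge X_0$, the map
$$f\longmapsto \sum_{n\le X}\frac{a_n(f)}{n^{k/2}},\qquad k=\text{the weight of }f,$$
is injective on the set of all newforms of even weight, trivial character and level dividing $N$. Its value at $f$ generates $\Q(f)$. The same holds for $\sum_{n\le X}c_na_n(f)n^{-k/2}$ whenever the $c_n$ are integers with $\ell\nmid c_\ell$ for all primes $\ell\in(X/2,X]$.
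\end{theorem}

Thus $\sum_{n\le X}n^{-k/2}T_n$ has simple spectrum on $\bigoplus_kS_k^{\rm new}(\Gamma_0(N))$. The constant must depend on $N$, as one sees by twisting a form of level one by a quadratic character equal to $1$ at all $n\le X$.

\medskip

The question makes sense for any connected reductive group $G$ over $\Q$, and so, by restriction of scalars, over any number field. Let $A$ be the maximal split torus in the center of $G$, let $K_\infty\subset G(\R)$ be a maximal compact subgroup, and for $K\subset G(\A_f)$ compact open put
$$\mathcal X=G(\R)/A(\R)^\circ K_\infty^\circ,\qquad Y(K)=G(\Q)\backslash \mathcal X\times G(\A_f)/K.$$
Call $K$ \emph{small} if all the groups $G(\Q)\cap xKx^{-1}$, $x\in G(\A_f)$, are torsion-free. Fix a prime $p$, a tame level $K^p\subset G(\A_f^p)$, and a finite set of primes $S\ni p$ outside which $K^p$ is a product of hyperspecial subgroups $K_\ell$. For $\ell\notin S$ let $\cH_\ell$ be the spherical Hecke ring, with $\Z$-basis the double cosets $T(g)=K_\ell gK_\ell$, and let $\cH=\bigotimes_{\ell\notin S}\cH_\ell$.

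An \emph{eigensystem} is a homomorphism $\lambda:\cH\to\Qbar$ that occurs in $H^*(Y(K^pK_p),V)$ for some small level $K^pK_p$ and some algebraic representation $V$ of $G$ over $\Qbar$. Neither $V$ nor $K_p$ is fixed. To normalize twists by the norm, fix a finite set $\Omega$ of characters of $A$. We say that $\lambda$ is \emph{inner} if it occurs in the image of compactly supported cohomology, for some $V$ on which $A$ acts by a character in $\Omega$. The last condition is automatic for semisimple $G$. Subject to it, the eigensystem $\lambda_\pi$ of every cohomological cuspidal representation $\pi$ of tame level $K^p$ is inner (\cite[\S5]{Bo}, \cite[\S3.5]{Cl}).

\begin{theorem}\label{thm:2}
Fix $G$, $K^p$, $\Omega$ and an integer $h\ge1$. There are distinct primes $\ell_1,\dots,\ell_s\notin S$ and elements $g_i\in G(\Q_{\ell_i})$ such that, for all $c\in\Z^s$ outside a set of density zero, the operator $t=\sum_i c_iT(g_i)$ has the following property. If inner eigensystems satisfy
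\begin{equation}\label{eq:sum}
\lambda_1(t)+\dots+\lambda_h(t)=\lambda_1'(t)+\dots+\lambda_h'(t),
\end{equation}
then for every prime $\ell\notin S\cup\{\ell_1,\dots,\ell_s\}$ the restrictions of $\lambda_1,\dots,\lambda_h$ to $\cH_\ell$ coincide, up to order, with those of $\lambda'_1,\dots,\lambda_h'$.
\end{theorem}

For $h=1$ this says that the single number $\lambda(t)$ determines the Satake parameters of $\lambda$ outside a fixed finite set of primes. Two cases deserve mention. If $G(\R)$ is compact, for instance of type $E_8$, then every automorphic representation is cuspidal and cohomological, so the theorem covers the whole spectrum of tame level $K^p$. For general linear groups it gives the following.

\begin{cor}\label{cor:GLn}
Let $G={\rm Res}_{F/\Q}GL_n$, where $F$ is any number field, and let $t$ be as in Theorem \ref{thm:2}. Let $\pi$ run over the cohomological cuspidal representations of tame level $K^p$, normalized by $\Omega$. Then $\lambda_\pi(t)$ determines $\pi$ and generates the field $\Q(\lambda_\pi(\cH))$. Moreover $\lambda_{\pi_1}(t)+\dots+\lambda_{\pi_h}(t)$ determines $\pi_1,\dots,\pi_h$ up to order.
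\end{cor}

Earlier work on recognizing eigenforms goes in other directions. The bounds of Sturm \cite{St}, Moreno \cite{Mo} and Brumley \cite{Br} use a list of eigenvalues that grows with the weight. Koo, Stein and Wiese \cite{KSW} fix a newform and ask for which primes $\ell$ the eigenvalue $a_\ell(f)$ generates $\Q(f)$. When Galois representations are available, the method of Faltings and Serre (cf.\ \cite[proof of Satz 5]{Fa}) gives a finite list that is independent of the weight. We prove the versions of that step which we need in \S2. The main point of this paper is that such a list can be recovered from one fixed linear combination of its members, in all weights at once.

We do not prove Conjecture \ref{conj} itself, since our operators are sums over many primes. The primes in Theorem \ref{thm:2} are not determined effectively.

\section{Noetherian modules attached to Hecke eigensystems}

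For newforms we use Galois representations, in the manner of Faltings and Serre. If $f,f'$ are newforms as in Theorem \ref{thm:1}, of weights $k,k'$, write
$$\delta_n=a_n(f)n^{-k/2}-a_n(f')n^{-k'/2}.$$

\begin{lemma}\label{lem:FS}
There is a constant $X_1$, depending only on $N$, such that if $X\ge X_1$ and $\delta_\ell=0$ for all primes $\ell\in(X/2,X]$, then $f=f'$.
\end{lemma}

\begin{proof}
Take a prime $p\nmid N$, and let $\Pi$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$. Let $\T$ be the $p$-adic Hecke algebra, away from $Np$, of the modular forms of all weights on $\Gamma_1(N)$. We recall three standard facts (see \cite[\S2]{Em}). The ring $\T$ is a finite product of complete Noetherian local $\Z_p$-algebras with finite residue fields. Every newform of level dividing $N$ defines a continuous homomorphism from $\T$ to the integers of a finite extension of $\Q_p$. There is a continuous class function $\theta:\Pi\to\T$ with $\theta(\Frob_\ell)=T_\ell$ for $\ell\nmid Np$.

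The ring $P=\T\,\widehat\otimes\,\T\,\widehat\otimes\,\Z_p[[\Z_p^\times\times\Z_p^\times]]$ is again such a finite product. Let $\mathfrak r$ be its Jacobson radical. With $\varepsilon$ the cyclotomic character, so that $\varepsilon(\Frob_\ell)=\ell$, put
$$d(\sigma)=\theta(\sigma)\otimes1\otimes[\varepsilon(\sigma),1]-1\otimes\theta(\sigma)\otimes[1,\varepsilon(\sigma)],\qquad \sigma\in\Pi,$$
and let $J\subset P$ be the ideal generated by the $d(\sigma)$. The ideal $\mathfrak rJ$ is closed and of finite index in $J$. Hence $d$ modulo $\mathfrak rJ$ is a class function on a finite quotient of $\Pi$. By Chebotarev's theorem, for all large $X$ each conjugacy class of this quotient contains $\Frob_\ell$ for some prime $\ell\in(X/2,X]$. By Nakayama's lemma the corresponding $d(\Frob_\ell)$ generate $J$.

The forms $f,f'$ and the character $(a,b)\mapsto a^{-k/2}b^{-k'/2}$ define a homomorphism $P\to\Qbar_p$ that sends $d(\Frob_\ell)$ to $\delta_\ell$. By hypothesis it kills $J$, so $\delta_\ell=0$ for every $\ell\nmid Np$. Strong multiplicity one shows that $f$ and $f'$ generate the same automorphic representation of $PGL_2$. Therefore $f=f'$.
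\end{proof}

For general $G$ we replace $\T$ by the completed homology of Calegari and Emerton \cite{CE}, described by adelic chains as in \cite[\S2.1]{GN}. If $K$ is small, then $Y(K)$ is a manifold with the homotopy type of a finite complex \cite{BS}. It is orientable because $A(\R)^\circ K_\infty^\circ$ is connected. The groups $H^*(Y(K),V)$ are computed by the $V$-valued functions $\phi(\sigma,x)$ of a singular simplex $\sigma$ of $\mathcal X$ and a point $x\in G(\A_f)/K$ such that $\phi(\gamma\sigma,\gamma x)=\gamma\phi(\sigma,x)$ for $\gamma\in G(\Q)$. If $K_\ell gK_\ell=\bigsqcup_j y_jK_\ell$, then
\begin{equation}\label{eq:hecke}
(T(g)\phi)(\sigma,x)=\sum_j\phi(\sigma,xy_j).
\end{equation}
We denote the number of terms by $\deg(g)$.

Fix $K_0\subset G(\Q_p)$ with $K^pK_0$ small. Let $C_\bullet$ be the singular chain complex of $G(\Q)\backslash\mathcal X\times G(\A_f)/K^p$, where $G(\A_f)$ is given the discrete topology. This space is a covering of $Y(K^pK_0)$ with group $K_0$. So $C_\bullet$ is a complex of free right $\Z[K_0]$-modules, homotopy equivalent to a bounded complex of finitely generated free ones. The rule $[\sigma,x]\mapsto\sum_j[\sigma,xy_j]$ gives an action of $\cH$ on $C_\bullet$ that commutes with $K_0$. Put
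$$R=\Z_p[[K_0]][1/p],\qquad M_b=H_b(C_\bullet\otimes_{\Z[K_0]}R),\qquad M=\bigoplus_bM_b.$$
The ring $R$ is Noetherian by Lazard's theorem \cite{La}. Thus $M$ is a Noetherian $R$-module on which $\cH$ acts by $R$-linear maps.

In the next lemma $E$ is a finite extension of $\Q_p$, a subscript $E$ denotes extension of scalars, $\fp$ is the kernel of an $E$-algebra homomorphism $\cH_E\to E$, and $W$ is a left $R_E$-module of finite dimension over $E$.

\begin{lemma}\label{lem:tor}
Let $U$ be a finitely generated right $R_E$-module with a commuting action of the $E$-algebra $\cH_E$. If $U=x_1U+\dots+x_rU$ with all $x_i\in\fp$, then $\Tor_a^{R_E}(U,W)_\fp=0$ for all $a$.
\end{lemma}

\begin{proof}
Call a module \emph{null} if it satisfies the conclusion. If two terms of a short exact sequence are null, so is the third. Also each $\Tor_a^{R_E}(U,W)$ has finite dimension over $E$, so $\fp$ acts nilpotently on its localization.

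We use induction on $r$. If $r=0$ then $U=0$. Otherwise put $x=x_r$, and choose $n\ge1$ such that $U'=\ker(x^n)$ contains the kernel of every power of $x$. Then $x$ is injective on $U''=U/U'$, and we have exact sequences
\begin{gather*}
0\to U''\xrightarrow{\,x^n\,}U''\to U''/x^nU''\to0,\\
0\to U'\to U/x^nU\to U''/x^nU''\to0.
\end{gather*}
Since $x$ is surjective on $U/(x_1U+\dots+x_{r-1}U)$, so is $x^n$. Hence $U/x^nU$ and its quotient $U''/x^nU''$ satisfy the hypothesis with $x_1,\dots,x_{r-1}$, and they are null. By the first sequence $x^n$ is bijective on $\Tor_a^{R_E}(U'',W)_\fp$. It is also nilpotent there, so $U''$ is null. By the second sequence $U'$ is null. Therefore $U$ is null.
\end{proof}

\begin{lemma}\label{lem:finite}
Every subset $\Phi\subset\cH$ has a finite subset $\Phi_0$ such that each eigensystem vanishing on $\Phi_0$ vanishes on $\Phi$.
\end{lemma}

\begin{proof}
As $M$ is Noetherian, we can choose a finite $\Phi_0\subset\Phi$ with
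$$\sum_{u\in\Phi}uM=\sum_{u\in\Phi_0}uM.$$
Suppose that $\lambda$ occurs in $H^*(Y(K^pK_p),V)$ and kills $\Phi_0$, but $\lambda(v)\neq0$ for some $v\in\Phi$. Pullback to a smaller level is injective, so we may assume $K_p\subset K_0$. Embed $\Qbar$ in $\Qbar_p$, and choose $E$ over which $V$ and $\lambda$ are defined. Let $\fp$ be the kernel of $\lambda$ on $\cH_E$. Then
$$M_E=\lambda(v)M_E\subset(v-\lambda(v))M_E+\sum_{u\in\Phi_0}uM_E.$$
So $M_E$ satisfies the hypothesis of Lemma \ref{lem:tor}.

Take $W=\Z[K_0]\otimes_{\Z[K_p]}V_E^\vee$. It is a finite-dimensional continuous representation of $K_0$, hence an $R_E$-module. The substitution $\phi(\sigma,x)\mapsto x_p^{-1}\phi(\sigma,x)$ identifies the cochain complex of $Y(K^pK_p)$ with coefficients in $V_E$ with the $E$-dual of $C_\bullet\otimes_{\Z[K_0]}W$. It commutes with \eqref{eq:hecke}, because the $y_j$ have trivial component at $p$. Hence $H_*(C_\bullet\otimes_{\Z[K_0]}W)_\fp\ne0$. On the other hand, there is an $\cH$-equivariant universal coefficient spectral sequence
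$$\Tor_a^{R_E}(M_{b,E},W)\Longrightarrow H_{a+b}(C_\bullet\otimes_{\Z[K_0]}W),$$
and by Lemma \ref{lem:tor} all its terms vanish after localization at $\fp$. This is a contradiction.
\end{proof}

From now on $h$ is fixed. To a $2h$-tuple of eigensystems we attach the additive map
$$\Delta=\lambda_1+\dots+\lambda_h-\lambda'_1-\dots-\lambda_h':\ \cH\longrightarrow\Qbar.$$

\begin{cor}\label{cor:list}
There are distinct primes $\ell_1,\dots,\ell_s\notin S$ and elements $g_i\in G(\Q_{\ell_i})$ such that, for every tuple, the vanishing of all $\Delta(T(g_i))$ implies that $\Delta$ vanishes on $\cH_\ell$ for every $\ell\notin S\cup\{\ell_1,\dots,\ell_s\}$.
\end{cor}

\begin{proof}
Choose $\ell_1$ and $g_1$ arbitrarily. If $g_1,\dots,g_j$ do not have the stated property, there are a new prime $\ell_{j+1}\notin S$, an element $g_{j+1}\in G(\Q_{\ell_{j+1}})$ and a tuple with
\begin{equation}\label{eq:chain}
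\Delta(T(g_1))=\dots=\Delta(T(g_j))=0,\qquad \Delta(T(g_{j+1}))\ne0.
\end{equation}
Suppose that this process never stops. By the K\"unneth formula, $\lambda_1\otimes\dots\otimes\lambda_h'$ is an eigensystem for the group $G^{2h}$ with tame level $(K^p)^{2h}$, whose Hecke ring is $\cH^{\otimes 2h}$. For $u\in\cH$, the number $\Delta(u)$ is the value of this eigensystem at
$$u^\sharp=u^{(1)}+\dots+u^{(h)}-u^{(h+1)}-\dots-u^{(2h)},$$
where $u^{(a)}$ is $u$ placed in the $a$-th factor. Lemma \ref{lem:3gen} below is not needed here: Lemma \ref{lem:finite}, applied to $G^{2h}$ and $\Phi=\{T(g_j)^\sharp:j\ge1\}$, already contradicts \eqref{eq:chain} for large $j$.
\end{proof}

It remains to recover the list in Corollary \ref{cor:list} from one linear combination. Theorem \ref{thm:2} will follow from the next result, in which $\|\cdot\|$ is the Euclidean norm.

\begin{theorem}\label{thm:3}
Let $\ell_1,\dots,\ell_s\notin S$ be distinct primes and let $u_i\in\cH_{\ell_i}$. There is a constant $B\ge1$, depending only on $G$, $\Omega$, $h$ and the $u_i$, with the following property. Let $t=\sum_ic_iu_i$, where the $c_i$ are nonzero and either
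\begin{itemize}
\item[(a)] $c_i\in\Z[1/\ell_i]$ and $\ell_i^{-\ord_{\ell_i}c_i}>B$ for all $i$; or
\item[(b)] $c_i\in\Z$ for all $i$, and every nonzero $m\in\Z^s$ with $\sum_i c_im_i=0$ satisfies $\|m\|>2^sBD$, where $D=\prod_i\ell_i^{\ord_{\ell_i}c_i}$.
\end{itemize}
Then for every tuple of inner eigensystems, $\Delta(t)=0$ implies $\Delta(u_i)=0$ for all $i$.
\end{theorem}

In particular $B$ depends neither on the weights nor on the level away from the $\ell_i$.

\section{Comparing Hecke eigenvalues}

Let $\Zbar$ be the ring of algebraic integers. We shall show that a difference of eigenvalues is too divisible for its size, and therefore zero. This device is classical; Li and Long \cite[\S3]{LL} use it to turn congruences between Fourier coefficients into equalities. Here the divisibility comes from the fact that eigenvalues at different primes have coprime denominators. Newforms give the simplest case.

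\begin{proof}[Proof of Theorem \ref{thm:1}]
Put $X_0=\max(X_1,2N,32)$ and let $X\ge X_0$. Suppose that $f$ and $f'$ give the same value, so that
\begin{equation}\label{eq:rel}
\sum_{n\le X}c_n\delta_n=0.
\end{equation}
By (ii) we have $\delta_n\in\Zbar[1/n]$. Let $\ell\in(X/2,X]$ be prime. Every $n\le X$ other than $\ell$ is prime to $\ell$, so \eqref{eq:rel} shows that $c_\ell\delta_\ell$ is integral at the places above $\ell$. Since $\ell\nmid c_\ell$ and $\delta_\ell\in\Zbar[1/\ell]$, it follows that $\delta_\ell$ is an algebraic integer. By (ii) and (iii), all its complex conjugates have absolute value at most $4\ell^{-1/2}<1$. Its norm is then an integer of absolute value less than $1$, so $\delta_\ell=0$. Lemma \ref{lem:FS} gives $f=f'$.

Finally, if $\sigma\in\Gal(\Qbar/\Q)$ fixes the value at $f$, then $f^\sigma$ and $f$ give the same value, so $f^\sigma=f$. Hence this value generates $\Q(f)$.
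\end{proof}

For general $G$ we need substitutes for (ii) and (iii). Both are standard, and we include the proofs to show that they are uniform in the weight.

\begin{lemma}\label{lem:3gen}
For every eigensystem $\lambda$ and every $u\in\cH_\ell$ we have $\lambda(u)\in\Zbar[1/\ell]$.
\end{lemma}

\begin{proof}
Let $\lambda$ occur in $H^*(Y(K),V)$. Take a prime $r\ne\ell$, an embedding $\Qbar\to\Qbar_r$, and a finite extension $E$ of $\Q_r$ over which $V$ and $\lambda$ are defined. The image of $K$ in $G(\Q_r)$ is compact, so it preserves an $\mathcal O_E$-lattice $V_0\subset V_E$. The cochains with $\phi(\sigma,x)\in x_rV_0$ compute the cohomology of a local system of lattices in $V_E$. They are preserved by \eqref{eq:hecke} for $g\in G(\Q_\ell)$. As $Y(K)$ has the homotopy type of a finite complex, their cohomology maps onto a lattice in $H^*(Y(K),V_E)$, and this lattice is stable under $u$. Hence $\lambda(u)\in\mathcal O_E$.
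\end{proof}

\begin{lemma}\label{lem:size}
For every $u\in\cH_\ell$ there is a constant $b(u)$, depending only on $G$, $\Omega$ and $u$, such that $|\tau\lambda(u)|\le b(u)$ for all inner eigensystems $\lambda$ and all embeddings $\tau:\Qbar\to\C$.
\end{lemma}

\begin{proof}
We may assume $u=T(g)$. For each $\omega\in\Omega$ choose a rational character $\chi$ of $G$ and an integer $e\ge1$ with $\chi|_A=\omega^e$. Put $\nu_\omega(y)=|\chi(y)|_\A^{1/e}$ for $y\in G(\A)$. This character is trivial on $G(\Q)$ and on compact subgroups, and it equals $\omega$ on $A(\R)^\circ$. We show that one can take
$$b(T(g))=\deg(g)\max_{\omega\in\Omega}\nu_\omega(g)^{-1}.$$

Let $\lambda$ occur in the inner cohomology of $V$, on which $A$ acts by $\omega$. Since $A$ is split, it acts by the same character on $V_\C=V\otimes_\tau\C$. Choose a $G(\R)$-invariant metric on $\mathcal X$ and a $K_\infty$-invariant Hermitian norm $|\cdot|$ on $V_\C$. Over the point represented by $(y,x)\in G(\R)\times G(\A_f)$, give $v\in V_\C$ the norm
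$$\nu_\omega(yx)\,|y^{-1}v|.$$
This is independent of the representative and invariant under $G(\Q)$, so it defines a metric on the local system. We measure differential forms by their $L^2$-norm on $G(\Q)\backslash\mathcal X\times G(\A_f)$. Right translation by an element of $K_\ell gK_\ell$ preserves the measure, and so multiplies this norm by $\nu_\omega(g)^{-1}$. Hence
$$\|u\eta\|_2\le b(u)\|\eta\|_2$$
for every compactly supported $V_\C$-valued form $\eta$ on $Y(K)$.

Because $\lambda$ is inner, a nonzero eigenclass for $\tau\lambda$ in $H^*(Y(K),V_\C)$ is represented by a closed form $\eta$ with compact support. By Poincar\'e duality there is a closed, compactly supported, $V_\C^\vee$-valued form $\eta'$ with $\int\eta\wedge\eta'=1$. For all $n\ge1$,
$$|\tau\lambda(u)|^n=\Big|\int u^n\eta\wedge\eta'\Big|\le C\,b(u)^n,$$
where $C$ is independent of $n$. Taking $n$-th roots and letting $n\to\infty$ gives the bound.
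\end{proof}

\section{Proofs of Theorems \ref{thm:3} and \ref{thm:2}}

Case (b) of Theorem \ref{thm:3} needs the following fact. A rational hyperplane that contains a short vector of algebraic integers also contains a short vector of rational integers.

\begin{lemma}\label{lem:lattice}
Let $c\in\Z^s$ and $z\in\Zbar^{\,s}$ be nonzero vectors with $\sum_ic_iz_i=0$. Suppose that all complex conjugates of all the $z_i$ have absolute value at most $H$. Then there is a nonzero $m\in\Z^s$ with $\sum_ic_im_i=0$ and $\|m\|\le2^sH$.
\end{lemma}

\begin{proof}
Let $L=\{m\in\Z^s:\sum_ic_im_i=0\}$. Since $\Zbar$ is flat over $\Z$, we have $z\in L\otimes\Zbar$. In particular $L\neq 0$. By \cite[\S1]{LLL}, $L$ has a basis $m_1,\dots,m_{s-1}$ whose Gram--Schmidt vectors $m_j^*$ satisfy
$$\|m_1\|\le2^{(j-1)/2}\|m_j^*\|\qquad\text{for all }j.$$
Write $z=\sum_jw_jm_j$ with $w_j\in\Zbar$, and let $j$ be the largest index with $w_j\ne0$. There is an embedding $\tau:\Qbar\to\C$ with $|\tau w_j|\ge1$. The component of $\tau z$ along $m_j^*$ is $(\tau w_j)m_j^*$, so
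$$\|m_j^*\|\le\|\tau z\|\le\sqrt s\,H.$$
Therefore the vector $m=m_1$ has length at most $2^{s/2}\sqrt s\,H\le2^sH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Put $B=\max(1,\,2h\max_ib(u_i))$ and $d_i=\Delta(u_i)$. By Lemmas \ref{lem:3gen} and \ref{lem:size}, $d_i$ lies in $\Zbar[1/\ell_i]$ and all its complex conjugates have absolute value at most $B$. Suppose that $\sum_ic_id_i=0$. In both cases $c_id_i\in\Zbar[1/\ell_i]$. The primes are distinct, so the identity
$$c_id_i=-\sum_{j\ne i}c_jd_j$$
shows that $c_id_i$ is also integral at the places above $\ell_i$. It follows that
\begin{equation}\label{eq:int}
\ell_i^{\,\ord_{\ell_i}c_i}\,d_i\in\Zbar\qquad(1\le i\le s).
\end{equation}

In case (a), all conjugates of the algebraic integer in \eqref{eq:int} have absolute value less than $1$. Hence $d_i=0$.

In case (b), \eqref{eq:int} shows that $z=(Dd_1,\dots,Dd_s)$ lies in $\Zbar^{\,s}$. If $z\ne0$, then Lemma \ref{lem:lattice} with $H=BD$ gives a relation that is excluded by (b). So again all $d_i$ vanish.
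\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Take the $\ell_i$ and $g_i$ from Corollary \ref{cor:list}, and put $u_i=T(g_i)$. We first check that condition (b) fails only on a set of density zero. Fix $e\ge1$. The vectors $c\in\Z^s$ with $\ell_i^e\mid c_i$ for some $i$ have density at most $s2^{-e}$. All other vectors have nonzero entries and satisfy $D\le(\ell_1\cdots\ell_s)^e$. Those among them which fail (b) therefore lie on finitely many hyperplanes. So the exceptional set has upper density at most $s2^{-e}$, for every $e$.

Now let $c$ satisfy (b), and assume \eqref{eq:sum}, that is, $\Delta(t)=0$. Theorem \ref{thm:3} gives $\Delta(T(g_i))=0$ for all $i$. By Corollary \ref{cor:list}, $\Delta$ vanishes on $\cH_\ell$ for each $\ell\notin S\cup\{\ell_1,\dots,\ell_s\}$. Distinct ring homomorphisms $\cH_\ell\to\Qbar$ are linearly independent. Hence the restrictions of the $\lambda_a$ and of the $\lambda_a'$ to $\cH_\ell$ agree up to order.
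\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GLn}]
Suppose that $\sum_a\lambda_{\pi_a}(t)=\sum_a\lambda_{\pi_a'}(t)$. By Theorem \ref{thm:2}, the isobaric sums $\pi_1\boxplus\dots\boxplus\pi_h$ and $\pi'_1\boxplus\dots\boxplus\pi'_h$ have the same Satake parameters at almost all places of $F$. By Jacquet and Shalika \cite[Theorem 4.4]{JS}, they then have the same cuspidal constituents, counted with multiplicity. Taking all $\pi_a$ equal to $\pi$ and all $\pi_a'$ equal to $\pi'$ shows that $\lambda_\pi(t)$ determines $\pi$.

For $\sigma\in\Gal(\Qbar/\Q)$, the eigensystem $\sigma\lambda_\pi$ is that of another representation in the same family, by Clozel \cite[Th\'eor\`eme 3.13]{Cl}. If $\sigma$ fixes $\lambda_\pi(t)$, this representation is $\pi$, so $\sigma\lambda_\pi=\lambda_\pi$. Thus $\lambda_\pi(t)$ generates $\Q(\lambda_\pi(\cH))$.
\end{proof}

\end{document}
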